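\documentclass{amsart}

\usepackage{amsmath, amssymb, amsfonts, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\Pk}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title[Schubert specializations and packings of 132-patterns]{Principal specializations of Schubert polynomials and packings of 132-patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the principal specialization $\nu_w$ of a Schubert polynomial is determined, up to a bounded power, by the occurrences of the single pattern 132 in $w$. More precisely, $\log\nu_w$ agrees up to absolute constant factors with the logarithm of the optimum of a packing problem for these occurrences, and also with that of a dual covering problem. The pattern bounds of Weigandt and Gao are polynomial in the size of $w$, whereas ours have the correct exponent, up to a constant factor, for every $w$. We then deduce an explicit exponential lower bound and inequalities comparing $w$ with its patterns and its inflations.
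\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
For $w\in S_n$, let $\nu_w:=\Sch_w(1,\ldots,1)$ be the principal specialization of its Schubert polynomial. This number counts the RC-graphs of $w$ \cite{BB} and is the degree of its matrix Schubert variety \cite{KM}. Its maximum over $S_n$ is $e^{\Theta(n^2)}$, and Stanley \cite{St} asked for the constant in the exponent. Morales, Pak and Panova \cite{MPP} found this constant for layered permutations. Anderson, Panova and Petrov \cite{APP} showed that a maximizer need not be layered.

For an individual permutation, much of what is known is phrased in terms of the number $p_u(w)$ of occurrences of a pattern $u$ in $w$. Weigandt \cite{We} proved that $\nu_w\geq1+p_{132}(w)$. Gao \cite{Gao} added the term $p_{1432}(w)$ and conjectured that $\nu_w$ is a nonnegative combination of all the $p_u(w)$; see \cite{MT,De,GL,BGGL} for work on this conjecture and its variants. A finite linear combination of pattern counts is at most polynomial in $n$, so it cannot detect the true size of $\nu_w$. In the other direction, there is an upper bound that treats each column of the Rothe diagram separately \cite{FG,MST}, but its exponent can be too large by an unbounded factor.

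In this paper we find the order of magnitude of $\log\nu_w$ for every $w$. Only the pattern 132 is needed, but we must record how its occurrences overlap, and not just how many there are.

\begin{definition}\label{def:edge}
An \textit{occurrence} in $w\in S_n$ is a triple $(a,b,c)$ with $a<b<c$ and $w(a)<w(c)<w(b)$. Its three \textit{edges} are the symbols $(a,b,*)$, $(a,*,c)$ and $(*,b,c)$. An edge of $w$ is an edge of some occurrence in $w$.
\end{definition}

Two distinct occurrences share at most one edge.

\begin{definition}\label{def:book}
A \textit{book} is a nonempty set $B$ of occurrences with a common edge, called its \textit{spine}. (If $|B|=1$, one of the three edges is chosen as the spine.) The other $2|B|$ edges are its \textit{page edges}. A \textit{packing} is a collection $\Pk$ of books, no two of which use the same edge. Its \textit{value} is $\prod_{B\in\Pk}(1+|B|)$. Let $\beta(w)$ be the largest value of a packing.
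\end{definition}

\begin{definition}\label{def:cover}
A \textit{cover} assigns a real weight $x_f\geq0$ to each edge $f$ of $w$, so that every occurrence has two edges $f\neq f'$ with $x_fx_{f'}\geq1$. Its \textit{cost} is $\prod_f(1+x_f)$. Let $\gamma(w)$ be the infimum of the costs of covers.
\end{definition}

Our main theorem (Section~\ref{sec:main}) says that
$$\log\nu_w\asymp\log\beta(w)\asymp\log\gamma(w),$$
where $\asymp$ means that each side is at most an absolute constant times the other. Thus any packing gives a lower bound for $\nu_w$, any cover gives an upper bound, and the best such bounds match up to a bounded power. We prove the lower bound in Section~\ref{sec:lower} and the upper bound in Section~\ref{sec:upper}. Section~\ref{sec:cons} contains consequences and two questions.

We now collect the background that we need. All logarithms are natural. The \textit{Rothe diagram} of $w$ is
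$$RD(w):=\{(i,j)\ |\ w(i)>j,\ w^{-1}(j)>i\},$$
drawn in matrix coordinates. Its size is the length $\ell(w)$. For a box $e=(i,j)\in RD(w)$, put
$$A_e:=\{a<i\ |\ w(a)<j\},\qquad r_e:=|A_e|,$$
and call $r_e$ the \textit{rank} of $e$. The occurrences in $w$ are exactly the triples $(a,i,w^{-1}(j))$ with $(i,j)\in RD(w)$ and $a\in A_{(i,j)}$. The sets $A_e$ are nested: they grow weakly as $e$ moves right along a row or down a column. If $r_e\geq1$, the \textit{scale} of $e$ is the number $k\in\{1,2,4,8,\ldots\}$ with $k\leq r_e<2k$.

Let $G_-$ and $G_+$ be the groups of invertible lower and upper triangular complex $n\times n$ matrices. Let $D_j$ be the set of rows that have a box in column $j$ of $RD(w)$, and let $\mathbf e_1,\ldots,\mathbf e_n$ be the standard basis of $\C^n$. Put
$$v_w:=\bigotimes_j\bigwedge_{i\in D_j}\mathbf e_i\ \in\ \bigotimes_j{\bigwedge}^{|D_j|}\C^n.$$

\begin{theorem}[Kra\'skiewicz--Pragacz \cite{KP}]\label{thm:KP}
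The span of $G_+\cdot v_w$ has character $\Sch_w$. In particular its dimension is $\nu_w$.
\end{theorem}

Let $\dot w$ be the matrix with ones at the positions $(a,w(a))$ and zeros elsewhere. The \textit{matrix Schubert variety} $X_w$ is the closure of $G_-\dot wG_+$ in the space of $n\times n$ matrices.

\begin{theorem}[\cite{Fu,KM}]\label{thm:KM}
The variety $X_w$ is irreducible, of codimension $\ell(w)$ and degree $\nu_w$. It consists of the matrices in which each northwest corner has rank at most that of the same corner of $\dot w$.
\end{theorem}

In particular, on $X_w$ the corner with southeast entry $e\in RD(w)$ has rank at most $r_e$. Transposing matrices shows that $\nu_{w^{-1}}=\nu_w$. We will also use the inequality
\begin{equation}\label{eq:binom}
\binom{p+q}{p}\leq(1+\theta)^p(1+1/\theta)^q\qquad(\theta>0),
\end{equation}
which comes from one term in the expansion of $(1+\theta)^{p+q}$.

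\section{The main theorem}\label{sec:main}
\begin{theorem}\label{thm:main}
For every permutation $w$,
$$\beta(w)\leq\nu_w^{384},\qquad \nu_w\leq\gamma(w)^{116},\qquad \gamma(w)\leq\beta(w)^{65}.$$
In particular, $\log\nu_w\asymp\log\beta(w)\asymp\log\gamma(w)$.
\end{theorem}

The three inequalities are Propositions~\ref{prop:lower}, \ref{prop:upper} and \ref{prop:dual}. The first is proved by exhibiting many leading monomials in the module of Theorem~\ref{thm:KP}. The second is proved by cutting the Rothe diagram into pieces and applying B\'ezout's inequality. The third is an exchange argument.

\begin{example}\label{ex:two}
Let $w=1,n,n-1,\ldots,2$. The occurrences $(1,b,b+1)$ have no common edges, so $\beta(w)\geq2^{n-2}$. Giving weight 1 to the edges $(1,b,*)$ and $(1,*,c)$ shows that $\gamma(w)\leq4^{n-2}$. Here $\nu_w$ is a Catalan number, and $\log\nu_w\asymp n$.

Now let $w=2,1,4,3,\ldots,n,n-1$ with $n$ even. The books with spines $(*,b,b+1)$, for odd $b\geq3$, form a packing of value $3\cdot5\cdots(n-1)$. This is exactly $\nu_w$, so $\log\nu_w\asymp n\log n$. Both permutations have $\Theta(n^2)$ occurrences. Hence $p_{132}(w)$ alone does not determine the order of $\log\nu_w$.
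\end{example}

\begin{example}\label{ex:box}
Let $w$ be obtained from 132 by replacing its entries with increasing runs of consecutive values, of lengths $p\leq q\leq r$ in any order. Then $\nu_w$ counts the plane partitions in a $p\times q\times r$ box, and the occurrences correspond to the cells of the box. Give weight $r/q$ to the $pq$ edges joining the runs of lengths $p$ and $q$. Give weight $q/r$ to the $pr$ edges joining the runs of lengths $p$ and $r$. This is a cover of cost at most $(1+r/q)^{pq}e^{pq}$.

For a packing, choose $q$ disjoint sets of size $\lfloor r/q\rfloor$ in the run of length $r$. Assign the set numbered $s+t$ modulo $q$ to the spine $(s,t)\in[p]\times[q]$. The value is $(1+\lfloor r/q\rfloor)^{pq}$. We recover the order of magnitude $\log\nu_w\asymp pq\log(1+r/q)$ given by MacMahon's formula.
\end{example}

\begin{remark}
We have not tried to optimize the exponents in Theorem~\ref{thm:main}. They are too large to say anything about the constant in Stanley's problem. The theorem neither uses nor implies Gao's conjecture. It does show that, once we know how the occurrences of 132 overlap, the longer patterns can affect only the constant in the exponent.
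\end{remark}

\begin{proposition}\label{prop:dual}
We have $\gamma(w)\leq\beta(w)^{65}$.
\end{proposition}
\begin{proof}
Let $\Pk$ be a packing of largest value. Set $y_f=|B|$ if $f$ is the spine of $B\in\Pk$, set $y_f=1/|B|$ if $f$ is a page edge of $B$, and set $y_f=0$ if $f$ is unused. Call an edge \textit{heavy} if it is a spine, or a page edge of a book of size at most 5. We use the following observation twice. If at most $d$ occurrences are deleted from books whose sizes are at least $m>d$, then the value is multiplied by at least $1-d/(m+1)$.

We first claim that every occurrence $T$ has a heavy edge. If not, each edge of $T$ is either unused or a page edge of a book of size at least 6. Delete from $\Pk$ the at most three occurrences containing these edges, and add the book $\{T\}$. The value is multiplied by at least $2(1-3/7)>1$, a contradiction.

Next let $f$ be a heavy edge, used by a book $B$ of size $L$. Call an occurrence containing $f$ \textit{exceptional for $f$} if both of its other edges have $y$-weight less than $1/(12L)$. Such edges are unused, or are page edges of books of size at least $12L+1$. We claim that fewer than $3L$ occurrences are exceptional for $f$. Otherwise choose $3L$ of them. Delete $B$, delete the at most $6L$ occurrences of $\Pk$ that contain their other edges, and add the book formed by the chosen occurrences. The value is multiplied by at least
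$$\frac{1+3L}{1+L}\left(1-\frac{6L}{12L+2}\right)>1,$$
again a contradiction.

Now build $x$ from $y$ as follows. For each heavy edge $f$, with $L$ as above, add $12L$ to the weight of $f$. For each occurrence exceptional for $f$, also add $1/(12L)$ to the weight of one of its other edges. Every occurrence has a heavy edge $f$, and then $x_f\geq12L$ while another of its edges has weight at least $1/(12L)$. So $x$ is a cover.

The function $\log(1+x)$ is subadditive, so we can estimate the logarithm of the cost one book at a time. For a book of size $L$, the weights $y$ contribute at most $\log(1+L)+2$. The book has at most 11 heavy edges, and each contributes at most $\log(1+12L)+1/4\leq\log(1+L)+3$. The total is at most $12\log(1+L)+35\leq65\log(1+L)$.
\end{proof}

\section{Packings and the lower bound}\label{sec:lower}
A \textit{shift} is a function $\sigma:RD(w)\to\Z$ that satisfies $0\leq\sigma_e\leq r_e$ and is weakly increasing down each column. Its \textit{profile} is the array
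$$N_{i,z}:=\#\{e\text{ in row }i\ |\ r_e-\sigma_e\geq z\},\qquad i,z\geq1.$$
The next lemma uses products of flagged minors, as in \cite{FMS,MST}.

\begin{lemma}\label{lem:profile}
The number of distinct profiles of shifts is at most $\nu_w$.
\end{lemma}
\begin{proof}
Let $Y=(y_{st})$ be a generic upper triangular matrix. The coordinates of $Y\cdot v_w$ are the products $\prod_j\det Y_{C_j,D_j}$, where $C_j$ is any set of $|D_j|$ rows. By Theorem~\ref{thm:KP}, these polynomials span a space of dimension $\nu_w$.

Let $\sigma$ be a shift. If $e=(i,j)$ is the $p$-th box from the top of its column, then $i=p+r_e$. So the numbers $p+\sigma_e=i-(r_e-\sigma_e)$ are positive, are at most $i$, and increase strictly down the column. Let $C_j$ be the set of these numbers. In the lexicographic order with $y_{11}>y_{12}>\cdots>y_{1n}>y_{22}>\cdots$, the leading term of $\det Y_{C_j,D_j}$ is its diagonal term. The leading monomial of the product is therefore
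$$\prod_{e=(i,j)\in RD(w)}y_{i-(r_e-\sigma_e),\,i}.$$
This monomial determines the profile of $\sigma$. Polynomials with distinct leading monomials are linearly independent.
\end{proof}

\begin{proposition}\label{prop:lower}
We have $\beta(w)\leq\nu_w^{384}$.
\end{proposition}
\begin{proof}
Call a book a \textit{box book} if its spine has the form $(*,b,c)$, and a \textit{row book} if its spine has the form $(a,b,*)$. The map $(a,b,c)\mapsto(w(a),w(c),w(b))$ takes occurrences in $w$ to occurrences in $w^{-1}$, and it turns books of the third kind into row books. Every packing splits into three according to the kinds of its books. It therefore suffices to show that a packing $\Pk$ made only of box books, or only of row books, has value at most $\nu_w^{128}$.

We call the occurrences in $\Pk$ \textit{tokens}. Place the token $(a,b,c)$ on the box $(b,w(c))$, and give it the scale of that box. No page edge lies in two tokens, and the sets $A_e$ are nested along rows and columns. This gives the following facts for each scale $k$.
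\begin{enumerate}
\item[(a)] Each column has fewer than $2k$ tokens of scale $k$.
\item[(b)] For box books, each row has fewer than $2k$ tokens of scale $k$.
\item[(c)] For row books, each box carries at most one token, and the tokens of scale $k$ in a given row belong to fewer than $2k$ books.
\end{enumerate}
Our plan is to select some tokens at random and to turn them into a large family of shifts. The random offsets below spread out the effects of different columns on the profile.

\smallskip\noindent\textit{The random construction.}
Declare either the scales $1,4,16,\ldots$ or the scales $2,8,32,\ldots$ to be \textit{active}. Do the following independently for each column and each active scale $k$. Put $h=\lceil k/8\rceil$. List the tokens of scale $k$ in the column from top to bottom. By (a), the list can be cut into 32 consecutive groups of size at most $h$, some of which may be empty. Select one group uniformly at random. Independently choose a uniform offset
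$$o\in\{\lfloor k/4\rfloor,\ldots,\lfloor k/4\rfloor+h-1\}.$$
If the $p$-th token of the selected group lies on the box $e$, give it the \textit{interval} $[o+p-1,o+p]$ and the \textit{level} $r_e-o-p+1$.

The intervals of scale $k$ lie in $[\lfloor k/4\rfloor,\lceil k/2\rceil]$. Distinct active scales differ by a factor of at least 4. So the intervals in a column come in increasing order, have disjoint interiors, and lie in $[0,r_e]$ for the respective boxes $e$. The levels of scale $k$ lie strictly between $\lfloor k/2\rfloor$ and $2k$, so selected tokens of different scales have different levels. Finally, for a given token of active scale $k$ and a given integer $z$,
\begin{equation}\label{eq:prob}
\Pr(\text{the token is selected and has level }z)\leq\frac1{32h}\leq\frac1{4k}.
\end{equation}

Fix an outcome of these choices. If a box $e$ carries $L'_e\geq1$ selected tokens, the union of their intervals contains $L'_e+1$ integers, and we let $\sigma_e$ be any one of them. For every other box, let $\sigma_e$ be the largest endpoint of an interval above it in its column, or 0 if there is none. Each such $\sigma$ is a shift. Say that a selected token on $e$ is \textit{on} if $r_e-\sigma_e$ is at least its level. Then, up to a summand that does not depend on $\sigma$, the entry $N_{i,z}$ is the number of selected tokens in row $i$ that have level $z$ and are on.

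\smallskip\noindent\textit{Box books.}
Let $L_e$ be the number of tokens on $e$, so that the value of $\Pk$ is $\prod_e(1+L_e)$. Call a selected token \textit{lonely} if no other selected token in its row has the same level. Let $\lambda_e$ be the number of lonely tokens on $e$. The profile tells us which lonely tokens are on. There are $1+\lambda_e$ possibilities at $e$, and they can be chosen independently for different boxes. By Lemma~\ref{lem:profile},
$$\log\nu_w\geq\sum_e\log(1+\lambda_e).$$

Let $e$ have active scale $k$, and condition on the choices in its column. Tokens on the same box have different levels. By (b) and \eqref{eq:prob}, each selected token on $e$ is lonely with probability at least $1/2$. Concavity gives $\log(1+\lambda_e)\geq(\lambda_e/L'_e)\log(1+L'_e)$ when $L'_e\geq1$. Using this, and then subadditivity over the 32 groups, we get
$$\E\log(1+\lambda_e)\geq\tfrac12\,\E\log(1+L'_e)\geq\tfrac1{64}\log(1+L_e).$$
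Sum over the boxes of active scale, and then over the two choices of active scales. This gives $\sum_e\log(1+L_e)\leq128\log\nu_w$.

\smallskip\noindent\textit{Row books.}
By (c), the selected tokens can be turned on and off independently. Let $\kappa_{i,z}$ be the number of selected tokens of level $z$ in row $i$. Lemma~\ref{lem:profile} gives
$$\log\nu_w\geq\sum_{i,z}\log(1+\kappa_{i,z})=\sum_{\text{selected tokens}}\phi(\kappa_{i,z}),$$
where $i$ and $z$ in the last sum are the row and level of the token, and
$$\phi(x):=\frac{\log(1+x)}{x}=\int_0^1\frac{dt}{1+tx}.$$
The integral shows that $\phi$ is convex and decreasing, and that $\phi(1+x)\geq\phi(x)/2$.

Suppose that row $i$ has $m=m_{i,k}$ tokens of active scale $k$. Each is selected with probability $1/32$. Given that one of them is selected with level $z$, the expectation of $\kappa_{i,z}$ is at most $1+m/(4k)$, by \eqref{eq:prob}. By Jensen's inequality, the expected contribution of these $m$ tokens is at least
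$$\frac m{32}\,\phi\Big(1+\frac m{4k}\Big)\geq\frac m{64}\,\phi\Big(\frac m{2k}\Big)=\frac{2k}{64}\log\Big(1+\frac m{2k}\Big).$$
On the other hand, let $B_k$ be the set of tokens of scale $k$ in a book $B$. Subadditivity, concavity and (c) give
$$\sum_{B\in\Pk}\log(1+|B|)\leq\sum_k\sum_{B\in\Pk}\log(1+|B_k|)\leq\sum_{i,k}2k\log\Big(1+\frac{m_{i,k}}{2k}\Big).$$
Adding the estimates for the two choices of active scales bounds the right side by $128\log\nu_w$.
\end{proof}

\section{Covers and the upper bound}\label{sec:upper}
We begin with a bound for diagrams whose ranks are small. Its proof applies root operators one row at a time, in the spirit of the PBW bases of \cite{FFL}.

\begin{lemma}\label{lem:rank}
Suppose that $RD(w)$ meets at most $R$ rows and at most $Q$ columns, and that all its boxes have rank at most $K$. Then for every $\theta>0$,
$$\nu_w\leq(1+\theta)^{KR}(1+1/\theta)^{KQ}.$$
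\end{lemma}
\begin{proof}
Let $p_a$ be the number of rows, and $q_a$ the number of columns, that contain a box $e$ with $a\in A_e$. The sets $A_e$ are nested along rows and columns, so $\sum_ap_a\leq KR$ and $\sum_aq_a\leq KQ$. By \eqref{eq:binom}, it is enough to prove that
\begin{equation}\label{eq:holes}
\nu_w\leq\prod_a\binom{p_a+q_a}{p_a}.
\end{equation}

Let $U_a$ be the group of upper unitriangular matrices whose off-diagonal entries vanish outside rows $a,\ldots,n$. Let $V_a$ be the span of $U_a\cdot v_w$. Then $\dim V_n=1$. Also $\dim V_1=\nu_w$ by Theorem~\ref{thm:KP}, because $v_w$ is an eigenvector of the diagonal matrices.

Fix $a<n$. The matrix units $E_{ai}$, for $i>a$, act on the tensor product through its Lie algebra action. Let $\A$ be the commutative unital algebra generated by these operators. Then $V_a\subseteq\A V_{a+1}$, and $U_{a+1}$ normalizes $\A$.

The operator $E_{ai}$ kills the $j$-th tensor factor of $v_w$ unless $i\in D_j$ and $a\notin D_j$, that is, unless $(i,j)\in RD(w)$ and $a\in A_{(i,j)}$. In that case it replaces $\mathbf e_i$ by $\mathbf e_a$, and the new factor is killed by every $E_{ai'}$. So a monomial in the $E_{ai}$ that does not kill $v_w$ has degree at most $q_a$, and it involves only a fixed set of $p_a$ generators. Hence
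$$d:=\dim\A v_w\leq\binom{p_a+q_a}{p_a}.$$

Choose $\psi_1,\ldots,\psi_d\in\A$ such that the vectors $\psi_sv_w$ form a basis of $\A v_w$. For every $g\in U_{a+1}$, the space $\A gv_w=g\A v_w$ has dimension $d$. The vectors $\psi_sgv_w$ are independent for $g=1$, and therefore for all $g$ in a dense open subset of $U_{a+1}$. For such $g$ they span $\A gv_w$, so $\A gv_w\subseteq\sum_s\psi_sV_{a+1}$. The vectors $gv_w$, for $g$ in this dense subset, span $V_{a+1}$. Thus $V_a\subseteq\sum_s\psi_sV_{a+1}$ and $\dim V_a\leq d\dim V_{a+1}$. This proves \eqref{eq:holes}.
\end{proof}

Next we explain how to split the diagram. Write $z_{ij}$ for the coordinates on the space of $n\times n$ matrices. For $e=(i,j)\in RD(w)$, let $\Delta_e$ be the minor with rows $A_e\cup\{i\}$ and columns $w(A_e)\cup\{j\}$. (Using one minor for each box is a standard device; compare \cite{UW}.) This minor has size $r_e+1$ and lies in the northwest corner at $e$, so it vanishes on $X_w$. The corresponding submatrix of $\dot w$ is a permutation matrix bordered by a zero row and a zero column. Hence
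\begin{equation}\label{eq:diff}
d\Delta_e=\pm dz_e\quad\text{at }\dot w.
\end{equation}

\begin{definition}
Let $E\subseteq RD(w)$. An irreducible closed subvariety $Z\supseteq X_w$ is \textit{adapted} to $E$ if $dz_e$ vanishes on the Zariski tangent space of $Z$ at $\dot w$ for every $e\in E$. Let $\delta(E)$ be the least degree of a variety adapted to $E$.
\end{definition}

By \eqref{eq:diff}, the variety $X_w$ is adapted to every $E$, so $\delta(E)$ is defined.

\begin{lemma}\label{lem:bezout}
We have $\delta(RD(w))=\nu_w$ and $\delta(E\cup E')\leq\delta(E)\delta(E')$.
\end{lemma}
\begin{proof}
A variety adapted to $RD(w)$ has dimension at most $n^2-\ell(w)$, so it equals $X_w$. Now let $Z$ and $Z'$ be adapted to $E$ and $E'$. An irreducible component of $Z\cap Z'$ that contains $X_w$ is adapted to $E\cup E'$. B\'ezout's inequality \cite[Theorem 1]{He} says that the degrees of the irreducible components of $Z\cap Z'$ sum to at most $\deg Z\deg Z'$.
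\end{proof}

We have two estimates for $\delta(E)$. The first one also holds with rows and columns exchanged.

\begin{lemma}\label{lem:row}
Suppose that $E$ consists of $m$ boxes in one row, all of rank at most $K$. Then $\delta(E)\leq(1+\theta)^K(1+1/\theta)^m$ for every $\theta>0$.
\end{lemma}
\begin{proof}
Assume $m\geq1$. Let $e^*$ be the rightmost box of $E$, let $i$ be its row, and put $r=r_{e^*}$. Consider the $(r+1)\times(r+m)$ submatrix with rows $A_{e^*}\cup\{i\}$, whose columns are $w(A_{e^*})$ together with the columns of $E$. Let $Z$ be the locus where this submatrix has rank at most $r$. It contains $X_w$, and it is an irreducible determinantal variety of degree $\binom{r+m}{r}$. For $e\in E$, the maximal minor using $w(A_{e^*})$ and the column of $e$ has differential $\pm dz_e$ at $\dot w$. So $Z$ is adapted to $E$, and \eqref{eq:binom} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:block}
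Suppose that $E$ meets at most $R$ rows and at most $Q$ columns, and that all its boxes have rank at most $K$. Put $A=\bigcup_{e\in E}A_e$. Then for every $\theta>0$,
$$\delta(E)\leq(1+\theta)^{K(R+|A|)}(1+1/\theta)^{K(Q+|A|)}.$$
\end{lemma}
\begin{proof}
Assume $E\neq\emptyset$. Let $I$ be the union of $A$ and the rows of $E$. Let $J$ be the union of $w(A)$ and the columns of $E$. Let $\Lambda$ be the set of positions in $I\times J$ that lie weakly northwest of some box of $E$, and let $W\subseteq\C^\Lambda$ be the closure of the projection of $X_w$. Let $Z$ be the set of $n\times n$ matrices whose entries in $\Lambda$ form a point of $W$. For $e\in E$, the minor $\Delta_e$ involves only entries in $\Lambda$, so it vanishes on $Z$. Thus $Z$ is adapted to $E$, and $\delta(E)\leq\deg Z=\deg W$.

Renumber $I$ and $J$ in increasing order, and regard $I\times J$ as the northwest corner of a square grid of size $n'=|I|+|J|$. Let $Z'$ be the set of $n'\times n'$ matrices whose entries in $\Lambda$ form a point of $W$. It is irreducible and has degree $\deg W$. It contains invertible matrices, since every $|I|\times|J|$ matrix is the corner of an invertible matrix of size $n'$.

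The set $\Lambda$ is closed under moving north or west in the new grid. So the effect of a lower triangular row operation on the entries in $\Lambda$ depends only on those entries. The same effect is produced by an element of $G_-$ acting on the rows $I$ of the original matrix, and such an element preserves $X_w$. The same holds for upper triangular column operations. Hence $Z'$ is stable under both triangular groups of size $n'$. By the Bruhat decomposition, $Z'=X_u$ for some $u\in S_{n'}$.

The variety $X_u$ is invariant under changing entries outside $\Lambda$. By \eqref{eq:diff} applied to $u$, this forces $RD(u)\subseteq\Lambda$. Moreover, on $Z'$ the northwest corner at any position of $\Lambda$ has rank at most $K$, because it is a submatrix of the original corner at a box of $E$. Applying this to $\dot u$, we see that all boxes of $RD(u)$ have rank at most $K$. Now Lemma~\ref{lem:rank} bounds $\deg W=\nu_u$ as required.
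\end{proof}

\begin{proposition}\label{prop:upper}
We have $\nu_w\leq\gamma(w)^{116}$.
\end{proposition}
\begin{proof}
Let $x$ be a cover. For a box $e=(i,j)$ of positive rank, write $x_e$ for the weight of the edge $(*,i,w^{-1}(j))$. The boxes of rank zero have $\delta=1$, since their coordinates vanish on $X_w$ and define a linear space. By Lemma~\ref{lem:bezout}, we may treat the remaining boxes one scale at a time.

\smallskip\noindent\textit{Weights on rows and columns.}
For a scale $k$, let $\rho_{i,k}$ be the $\lceil k/2\rceil$-th largest of the weights of the edges $(a,i,*)$, where the list is padded with zeros. Define $\xi_{j,k}$ in the same way from the edges $(a,*,w^{-1}(j))$. Put
\begin{gather*}
F_k=k\sum_i\log(1+\rho_{i,k}),\qquad G_k=k\sum_j\log(1+\xi_{j,k}),\\
H_k=\sum_{e\text{ of scale }k}\log(1+x_e).
\end{gather*}
Every sequence $t_1\geq t_2\geq\cdots\geq0$ satisfies $\sum_kk\,t_{\lceil k/2\rceil}\leq4\sum_pt_p$, where $k$ runs over $1,2,4,\ldots$. Therefore
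\begin{equation}\label{eq:budget}
\sum_k(4F_k+4G_k+H_k)\leq16\sum_f\log(1+x_f).
\end{equation}

Fix $k$, and drop it from the notation $\rho_{i,k}$ and $\xi_{j,k}$. Let $e=(i,j)$ have scale $k$. At most $\lceil k/2\rceil-1$ edges $(a,i,*)$ have weight larger than $\rho_i$, and at most $\lceil k/2\rceil-1$ edges $(a,*,w^{-1}(j))$ have weight larger than $\xi_j$. Since $|A_e|\geq k$, some $a\in A_e$ appears in neither list. The covering condition for the occurrence $(a,i,w^{-1}(j))$ then puts $e$ in at least one of the following classes:
\begin{enumerate}
\item $x_e\rho_i\geq1$;
\item $x_e\xi_j\geq1$;
\item $\rho_i\xi_j\geq1$ and $\rho_i\geq\xi_j$;
\item $\rho_i\xi_j\geq1$ and $\xi_j\geq\rho_i$.
\end{enumerate}

\smallskip\noindent\textit{Classes (1) and (2).}
Apply Lemma~\ref{lem:row} to the boxes of class (1) in row $i$, with $K=2k$ and $\theta=\rho_i$. For these boxes $1/\rho_i\leq x_e$. So $\log\delta$ of class (1) is at most $2F_k+H_k$. Symmetrically, class (2) contributes at most $2G_k+H_k$.

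\smallskip\noindent\textit{Classes (3) and (4).}
In class (3) we have $\rho_i\geq1$. For $\theta\in\{1,2,4,\ldots\}$, let $E_\theta$ be the set of boxes of class (3) with $\theta\leq\rho_i<2\theta$. Suppose that it meets $R$ rows and $Q$ columns. Let $E'$ consist of the lowest $k$ boxes of $E_\theta$ in each column, or all of them if there are fewer than $k$. Put $E''=E_\theta\setminus E'$. Lemma~\ref{lem:row}, applied to each row, gives
$$\log\delta(E')\leq2kR\log(1+\theta)+kQ\log(1+1/\theta).$$

Let $A=\bigcup_{e\in E''}A_e$. If $a\in A_e$ with $e\in E''$, then $a\in A_{e'}$ for the $k$ boxes $e'\in E'$ below $e$, and these boxes lie in $k$ different rows. Within one row, the sets $A_{e'}$ of scale $k$ have a union of size less than $2k$. Double counting gives $k|A|\leq2kR$, so $|A|\leq2R$. Since $\theta\geq1$, Lemma~\ref{lem:block} gives
$$\log\delta(E'')\leq10kR\log(1+\theta)+2kQ\log(1+1/\theta).$$
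Together,
$$\log\delta(E_\theta)\leq12kR\log(1+\theta)+3kQ/\theta.$$

Now sum over $\theta$. Row $i$ meets at most one set $E_\theta$, and for that set $\theta\leq\rho_i$. Column $j$ meets $E_\theta$ only if $1/\theta<2\xi_j$. The sum of $1/\theta$ over these $\theta$ is at most $\min(2,4\xi_j)\leq5\log(1+\xi_j)$. So class (3) contributes at most $12F_k+15G_k$. Symmetrically, class (4) contributes at most $15F_k+12G_k$.

\smallskip
Adding all the classes and scales, and using \eqref{eq:budget}, we obtain
$$\log\nu_w\leq\sum_k(29F_k+29G_k+2H_k)\leq\frac{29}4\cdot16\sum_f\log(1+x_f).$$
The constant on the right is 116.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Consequences and questions}\label{sec:cons}
In this section $c$ and $C$ denote positive absolute constants, except when $c$ is an entry of an occurrence. Let $\tau(w)$ be the largest number of occurrences in $w$ with pairwise disjoint edges.

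\begin{corollary}\label{cor:tau}
If $w\in S_n$ contains 132, then
$$c\,\tau(w)\leq\log\nu_w\leq C\,\tau(w)\log\Big(1+\frac{p_{132}(w)}{\tau(w)}\Big)\leq C\,\tau(w)\log(1+3n).$$
\end{corollary}
\begin{proof}
Books of size one give $\beta(w)\geq2^{\tau(w)}$. Any packing has at most $\tau(w)$ books, and their total size is at most $p_{132}(w)$. Concavity then gives the middle inequality. Finally, every occurrence shares an edge with a member of a maximum edge-disjoint family, and each edge lies in at most $n$ occurrences. So $p_{132}(w)\leq3n\tau(w)$.
\end{proof}

By Example~\ref{ex:two}, both the lower bound $\tau(w)$ and the upper bound $\tau(w)\log n$ can have the right order.

There is also a lower bound that needs no optimization. Let $d_f$ be the number of occurrences that contain the edge $f$. For an occurrence $T$, let $M(T)\geq m(T)$ be the two largest of the three numbers $d_f$ attached to its edges. Put
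$$\Psi(w):=\sum_T\frac1{M(T)}\log\Big(1+\frac{M(T)}{m(T)}\Big).$$

\begin{corollary}\label{cor:explicit}
For $w\in S_n$ we have $\log\nu_w\geq c\,\Psi(w)$. In particular, $\nu_w\geq\exp(c\,p_{132}(w)/n)$.
\end{corollary}
\begin{proof}
For a cover $x$, the logarithm of the cost equals $\sum_T\sum_{f}\log(1+x_f)/d_f$, where $f$ runs over the edges of $T$. Choose edges $f,f'$ of $T$ with $x_fx_{f'}\geq1$, and name them so that $d=d_f\geq d'=d_{f'}$. By \eqref{eq:binom},
$$\frac{\log(1+x_f)}{d}+\frac{\log(1+x_{f'})}{d'}\geq\frac1{dd'}\log\binom{d+d'}{d'}\geq\frac1d\log\Big(1+\frac d{d'}\Big).$$
The right side decreases in both $d$ and $d'$, and we have $d\leq M(T)$ and $d'\leq m(T)$. Hence $\Psi(w)\leq\log\gamma(w)$. Each term of $\Psi(w)$ is at least $(\log2)/n$.
\end{proof}

For $S\subseteq[n]$, let $w|_S$ be the pattern formed by the entries of $w$ in the positions $S$. Fink, M\'esz\'aros and St.~Dizier \cite{FMS} proved an inequality that implies $\nu_w\geq\nu_{w|_S}$. Up to a bounded power, we can compare $w$ with many of its patterns at once, in both directions.

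\begin{corollary}\label{cor:patterns}
Let $S_1,\ldots,S_t$ be subsets of $[n]$.
\begin{enumerate}
\item If any two of them share at most one element, then $\log\nu_w\geq c\sum_s\log\nu_{w|_{S_s}}$.
\item If every occurrence in $w$ lies in one of them, then $\log\nu_w\leq C\sum_s\log\nu_{w|_{S_s}}$.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (1), a union of packings of the patterns is a packing of $w$. In case (2), a sum of covers of the patterns is a cover of $w$, and its cost is at most the product of their costs.
\end{proof}

Let $w^{(d)}\in S_{dn}$ be obtained by replacing each 1 in the matrix $\dot w$ with a $d\times d$ identity matrix.

\begin{corollary}\label{cor:inflate}
We have $\log\nu_{w^{(d)}}\asymp d^2\log\nu_w$, uniformly in $w$ and $d$.
\end{corollary}
\begin{proof}
Index the positions of $w^{(d)}$ by $[n]\times\Z/d$. Its occurrences are the triples $((a,s),(b,t),(c,u))$ in which $(a,b,c)$ is an occurrence in $w$. Each edge of $w$ has $d^2$ lifts, so lifting a cover gives $\gamma(w^{(d)})\leq\gamma(w)^{d^2}$. Now take a packing of $w$, and keep the lifts of its occurrences that satisfy $s+t+u=0$. Each book becomes $d^2$ books of the same size, one for each lift of its spine, and no two of the new books share an edge. So $\beta(w^{(d)})\geq\beta(w)^{d^2}$.
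\end{proof}

We end with two questions that our proofs do not settle. The first asks for a sharp form of the lower bound.

\begin{question}
Is $\nu_w\geq\beta(w)$ for every permutation $w$?
\end{question}

The second asks whether the optimization in Theorem~\ref{thm:main} can be replaced by a closed formula. The answer is yes for the permutations in Examples~\ref{ex:two} and~\ref{ex:box}.

\begin{question}
Is $\log\nu_w\leq C\,\Psi(w)$ for every permutation $w$?
\end{question}

\begin{thebibliography}{99}

\bibitem{APP} D. Anderson, G. Panova and L. Petrov, Computation and sampling for Schubert specializations, arXiv:2603.20104.

\bibitem{BGGL} H. Bai, F. Gu, P. L. Guo and J. Liu, Principal specializations of Grothendieck polynomials, arXiv:2605.10276.

\bibitem{BB} N. Bergeron and S. Billey, RC-graphs and Schubert polynomials, \textit{Experiment. Math.} 2 (1993), 257--269.

\bibitem{De} H. Dennin, Pattern bounds for principal specializations of $\beta$-Grothendieck polynomials, \textit{Algebr. Comb.} 8 (2025), 745--763.

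\bibitem{FG} N. J. Y. Fan and P. L. Guo, Upper bounds of Schubert polynomials, \textit{Sci. China Math.} 65 (2022).

\bibitem{FFL} E. Feigin, G. Fourier and P. Littelmann, PBW filtration and bases for irreducible modules in type $A_n$, \textit{Transform. Groups} 16 (2011), 71--89.

\bibitem{FMS} A. Fink, K. M\'esz\'aros and A. St.~Dizier, Zero-one Schubert polynomials, \textit{Math. Z.} 297 (2021), 1023--1042.

\bibitem{Fu} W. Fulton, Flags, Schubert polynomials, degeneracy loci, and determinantal formulas, \textit{Duke Math. J.} 65 (1992), 381--420.

\bibitem{Gao} Y. Gao, Principal specializations of Schubert polynomials and pattern containment, \textit{European J. Combin.} 94 (2021), 103291.

\bibitem{GL} P. L. Guo and Z. Lin, Schubert polynomials and patterns in permutations, arXiv:2412.02932.

\bibitem{He} J. Heintz, Definability and fast quantifier elimination in algebraically closed fields, \textit{Theoret. Comput. Sci.} 24 (1983), 239--277.

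\bibitem{KM} A. Knutson and E. Miller, Gr\"obner geometry of Schubert polynomials, \textit{Ann. of Math.} 161 (2005), 1245--1318.

\bibitem{KP} W. Kra\'skiewicz and P. Pragacz, Schubert functors and Schubert polynomials, \textit{European J. Combin.} 25 (2004), 1327--1344.

\bibitem{MST} K. M\'esz\'aros, A. St.~Dizier and A. Tanjaya, Principal specialization of dual characters of flagged Weyl modules, \textit{Electron. J. Combin.} 28 (2021).

\bibitem{MT} K. M\'esz\'aros and A. Tanjaya, Inclusion-exclusion on Schubert polynomials, \textit{Algebr. Comb.} 5 (2022), 209--226.

\bibitem{MPP} A. H. Morales, I. Pak and G. Panova, Asymptotics of principal evaluations of Schubert polynomials for layered permutations, \textit{Proc. Amer. Math. Soc.} 147 (2019), 1377--1389.

\bibitem{St} R. P. Stanley, Some Schubert shenanigans, arXiv:1704.00851.

\bibitem{UW} H. \'Ulfarsson and A. Woo, Which Schubert varieties are local complete intersections?, \textit{Proc. Lond. Math. Soc.} 107 (2013), 1004--1052.

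\bibitem{We} A. E. Weigandt, Schubert polynomials, 132-patterns, and Stanley's conjecture, \textit{Algebr. Comb.} 1 (2018), 415--423.

\end{thebibliography}

\end{document}
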